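\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PlGH}{\textnormal{\texttt{Pl-GH}}}
\newcommand{\EulGH}{\textnormal{\texttt{Eul-GH}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hadamard cores and the complexity of planar graph homomorphisms with real weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

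\begin{abstract}
We study planar graph homomorphisms whose weight matrix may have negative entries. We show that every such problem is either \#P-hard or separates into Hadamard matrices and two-state factors solved by the FKT algorithm. This leads to a complexity dichotomy for all real symmetric matrices on Eulerian planar graphs. On arbitrary planar graphs it leads to a dichotomy for all real symmetric matrices of size at most $15$, and for several classes of unbounded size. In these classes FKT and quadratic Gauss sums account for every tractable case. We also show that this list of tractable cases is incomplete for larger matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a real symmetric $q\times q$ matrix. Its \emph{partition function} on a multigraph $G=(V,E)$ is
\[
Z_M(G)=\sum_{\sigma:V\to[q]}\ \prod_{uv\in E}M_{\sigma(u)\sigma(v)}.
\]
When $M$ is the adjacency matrix of a graph, this is the number of homomorphisms from $G$ into that graph. Negative entries express signed counts, such as the excess of induced subgraphs with an even number of edges over those with an odd number.

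On unrestricted inputs, the complexity of $Z_M$ was classified by Dyer and Greenhill~\cite{DG} for $0$-$1$ matrices and by Bulatov and Grohe~\cite{BG} for nonnegative ones. Goldberg, Grohe, Jerrum and Thurley~\cite{GGJT} treated real matrices, and Cai, Chen and Lu~\cite{CCL} complex ones. Negative entries bring a new tractable family, namely certain Hadamard matrices whose partition functions are quadratic Gauss sums over $\F_2$.

Write $\PlGH(M)$ for the problem of computing $Z_M$ on planar inputs. Here the FKT algorithm~\cite{Kas,Fis} and Valiant's holographic algorithms~\cite{Val} solve problems that are \#P-hard in general, and one asks whether they explain every such case. For counting CSP on the Boolean domain they do~\cite{CF}. Cai and Maran gave the same answer for real $3\times3$ matrices~\cite{CM23}, and then for nonnegative $4\times4$ matrices of full rank~\cite{CM24}. After further progress in~\cite{CMY,CMT}, Liu and Meng~\cite{LM} and, independently, Cai and Tang~\cite{CT} classified all nonnegative matrices. For matrices with negative entries we know of no classification beyond $q=3$.

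Signs interact with planarity in a way that nonnegative weights do not. Two graphs have the same homomorphism counts from planar graphs exactly when they are quantum isomorphic~\cite{MR}. Chan and Martin~\cite{ChM} and Gromada~\cite{Gro} showed that all Hadamard graphs of a given order are quantum isomorphic. Planar inputs may therefore fail to distinguish a Hadamard matrix that is hard in general from one that is easy.

Our aim is to classify $\PlGH(M)$ without assumptions on signs or rank. We prove the following.
\begin{enumerate}
\item For every real symmetric $M$, either $\PlGH(M)$ is \#P-hard, or each connected block of $M$ is a weighted tensor product of $2\times2$ matrices and one Hadamard matrix, its \emph{core}. In the second case $\PlGH(M)$ is equivalent to the problems defined by the cores (Theorem~\ref{thm:cores}).
\item On planar graphs with all degrees even, every real symmetric matrix of every size defines a problem that is either in polynomial time or \#P-hard. The criterion is explicit (Theorem~\ref{thm:euler}).
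\item On all planar graphs, there is an explicit dichotomy for every real symmetric matrix with $q\le15$. It also covers all positive semidefinite matrices, and all connected non-bipartite matrices whose rank is not a multiple of $8$ (Theorem~\ref{thm:main}). This removes both hypotheses from the theorem of~\cite{CM24}, and the class covered strictly contains the nonnegative matrices.
\item The tractable list in item 3 fails for a matrix of size $48$, and for a full rank $\pm1$ matrix of size $256$. Both are \#P-hard in general and tractable on planar graphs (Theorem~\ref{thm:examples}).
\end{enumerate}
We do not obtain a dichotomy for all real matrices on all planar graphs. The cores that remain unclassified are listed at the end of the paper.

We take the nonnegative theorem of~\cite{LM,CT} as given. We apply it to the group of all invertible signed matrices that $M$ can simulate, and find that the Lie algebra of this group is abelian and supported on Boolean cubes. Logarithms and cubes are already central in~\cite{LM}, and entrywise logarithms in~\cite{CT}. Separating even from odd degrees and reducing to Hadamard matrices follows the plan of~\cite{GGJT}. The gadgets used there are not planar, so the proofs here are different.

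\section{Preliminaries}

\subsection{Model of Computation}

The entries of $M$ are arbitrary fixed real numbers, represented exactly in a fixed finitely generated field as in~\cite[Section 2.1]{CM24}. Every constant used in our reductions is algebraic over $\mathbb{Q}(M)$. So if $M$ is algebraic, all computation takes place in number fields. Limits are used only to reason about matrices, and never inside a reduction. All reductions are polynomial time Turing reductions.

\subsection{Definitions}

Graphs may have loops and parallel edges, and a loop adds $2$ to the degree. A graph is \emph{Eulerian} if all its degrees are even. We write $\EulGH(M)$ for the restriction of $\PlGH(M)$ to Eulerian inputs.

For a matrix $N$, we write $N[A,B]$ for a submatrix and $N\circ N'$ for the entrywise product. The matrices $|N|$ and $\sgn N$ are taken entrywise. The matrix $N^{[t]}$ has entries $\sgn(N_{xy})|N_{xy}|^t$, where zeros remain zero. The matrix $\Top(N)$ equals $\sgn N$ where $|N|$ is largest, and is zero elsewhere. The same notation applies to vectors.

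A \emph{character} of $\{0,1\}^d$ is a function $\chi(x)=(-1)^{c\cdot x}$. A \emph{Hadamard matrix} of order $m\ge1$ is a $\pm1$ matrix $H$ with $HH^\tp=mI$. Its order is $1$, $2$ or a multiple of $4$. For $\eta=\pm1$, let
\[
K_\eta(\rho)=\begin{pmatrix}1&\rho\\ \rho&\eta\end{pmatrix},\qquad K(\rho)=K_1(\rho),\qquad S_\eta=\begin{pmatrix}0&\eta\\1&0\end{pmatrix}.
\]

Consider the graph on $[q]$ whose edges are the nonzero entries of $M$, and discard its vertices of degree zero. If a component $X$ is not bipartite, we call $M[X,X]$ a \emph{symmetric block} of $M$. If a component is bipartite with sides $X$ and $Y$, we call $M[X,Y]$ a \emph{bipartite block}.

\subsection{Known Results}

\begin{theorem}[{\cite[Theorem 1.1]{LM}} and its extension to real entries; also \cite{CT}]\label{thm:nonneg}
Let $M$ be symmetric and nonnegative. Then $\PlGH(M)$ is \#P-hard unless every block has the form
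\[
ab^\tp\otimes K(\rho_1)\otimes\cdots\otimes K(\rho_d),
\]
with $a,b$ positive vectors, $d\ge0$ and $\rho_i>0$. For a symmetric block, $a=b$ and the form holds after a simultaneous permutation of rows and columns. For a bipartite block it holds after separate permutations.
\end{theorem}

A factor with $\rho_i=1$ can be absorbed into $a$ and $b$, so we assume $\rho_i\ne1$. In a bipartite block we may swap columns and assume $\rho_i<1$.

\begin{lemma}\label{lem:fkt}
Fix $\rho>0$ with $\rho\ne1$. Let $G$ be connected and planar, and let $U\subseteq V$. If $\eta=1$ or $G$ is Eulerian, the sum
\[
\sum_{\sigma:V\to\{0,1\}}(-1)^{\sum_{v\in U}\sigma(v)}\prod_{uv\in E}K_\eta(\rho)_{\sigma(u)\sigma(v)}
\]
can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\eta=1$ and $z=(1-\rho)/(1+\rho)$. The sum equals $2^{|V|}((1+\rho)/2)^{|E|}\sum_F z^{|F|}$, where $F$ ranges over the edge sets whose odd-degree vertices are exactly $U$. If $|U|$ is odd there are none. Otherwise fix one such set $F_0$, and write $F=F_0\triangle F'$. This leaves a sum over Eulerian subgraphs $F'$ with edge weights $z^{\pm1}$, which FKT computes~\cite{Fis,Kas}.

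For $\eta=-1$, use $K_{-1}(\rho)=\diag(1,i)K(-i\rho)\diag(1,i)$. At a vertex of even degree the diagonal factors multiply to $\diag(1,\pm1)$, so the same method applies.
\end{proof}

\section{Parity and Restriction}

Negating a row and the corresponding column of $M$ has no effect at vertices of even degree. To use this freedom we keep track of parities.

\begin{definition}
A \emph{system} $\cS$ has one or two finite \emph{domains}, and a set of real vectors on domains and real matrices between domains. Each of these functions is marked \emph{even} or \emph{odd}.

An \emph{instance} is a plane graph in which each vertex carries a domain and a list of vectors, and each edge is directed and carries a matrix. It must obey the \emph{parity rule}: at each vertex, the number of odd vectors plus the number of ends of odd edges is even. Its \emph{value} is the sum, over all assignments of domain elements to vertices, of the product of the selected entries.
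\end{definition}

Thus $\EulGH(M)$ is the evaluation problem of the system $\{M\}$ with $M$ odd. Adding the all-ones vector, marked odd, gives $\PlGH(M)$. To \emph{change the sign} of a domain element is to negate every odd function once for each argument equal to that element. By the parity rule, this changes no value.

We write $\cS'\le\cS$ if the evaluation problem of each finite part of $\cS'$ reduces to that of a finite part of $\cS$. We call $\cS$ \emph{tame} if no finite part has a \#P-hard evaluation problem. If $\cS$ is tame and $\cS'\le\cS$, then $\cS'$ is tame.

\begin{definition}
The \emph{available} functions of $\cS$ are those obtained from it by finitely many of the following operations.
\begin{enumerate}
\item Take the function computed by a plane gadget with one or two terminals on its outer face. The parity rule must hold at all other vertices. The terminals must have a common parity, which is the mark of the result. We also allow nonzero constant multiples, and the identity matrix with either mark.
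\item From $N$, form $|N|$, marked even. For rational $t$, form $N^{[t]}$ or $\Top(N)$, marked like $N$.
\item From a symmetric positive definite matrix $P$ on one domain, form $P^t$ for rational $t$, marked like $P$.
\end{enumerate}
\end{definition}

For example, transposes, entrywise products, and products of matrices with the same mark are available. The diagonal of a matrix on one domain is an even vector, and an even vector gives a diagonal matrix with either mark. An invertible matrix $N$ gives $N^{-1}=N^\tp(NN^\tp)^{-1}$.

\begin{lemma}
The available functions of $\cS$ form a system that is $\le\cS$.
\end{lemma}
\begin{proof}
Gadgets are substituted directly, and identity edges are contracted. The other operations use thickening and stretching, as in~\cite{CM24}.

Suppose the new function occurs $r$ times. For operation 2, replace each occurrence by $2k$ parallel copies of $N$ when the target is $|N|$, and by $2k+1$ copies otherwise. The value is $\sum_\lambda c_\lambda\lambda^k$, where $\lambda$ ranges over the polynomially many nonzero products of $r$ squared entries. A Vandermonde system yields the $c_\lambda$. The required value is $\sum c_\lambda\lambda^{1/2}$, or $\sum c_\lambda\lambda^{(t-1)/2}$, or a known multiple of the coefficient of the largest $\lambda$.

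For operation 3, use paths of length $k$, and let $\lambda$ range over products of $r$ eigenvalues. The required value is $\sum c_\lambda\lambda^t$. All these replacements respect planarity and the parity rule.
\end{proof}

\begin{lemma}\label{lem:abs}
Let $N$ be available in a tame system. Join row $x$ to column $y$ when $N_{xy}\ne0$, and let $N_0$ be the submatrix on a component with at least one edge. After permuting rows and columns,
\[
|N_0|=ab^\tp\otimes K(\rho_1)\otimes\cdots\otimes K(\rho_d),\qquad a,b>0,\quad 0<\rho_i<1 .
\]
Moreover:
\begin{enumerate}
\item[(a)] If $|N_0|$ is square and no two of its rows are proportional, then $a$ and $b$ are scalars.
\item[(b)] If $|N_0|$ has constant column sums, then $b$ is constant. In that case, two rows of $|N_0|$ that attain their maxima on the same columns are proportional.
\end{enumerate}
\end{lemma}
\begin{proof}
Even edges are not constrained by the parity rule. So $\PlGH\bigl(\begin{smallmatrix}0&|N|\\|N|^\tp&0\end{smallmatrix}\bigr)$ reduces to the system, and Theorem~\ref{thm:nonneg} applies. Statements (a) and (b) are read off from the formula.
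\end{proof}

The next lemma is a form of the first pinning lemma of~\cite{CCL}. Planar versions appear in~\cite{CM24,LM}.

\begin{lemma}\label{lem:pin}
Fix a finite system. Given an instance $G$, a vertex $v$ and an element $x$, the contribution $z_G(x)$ of the assignments with $\sigma(v)=x$ can be computed in polynomial time with an oracle for the system.
\end{lemma}
\begin{proof}
Consider all rooted instances whose root has the same domain as $v$. Gluing two of them at their roots preserves planarity and multiplies their vectors $z_G$ entrywise. So these vectors span an algebra containing $\mathbf1$. Such an algebra consists of all functions that are constant on the parts of some partition.

The indicator of the part containing $x$ is a fixed linear combination of finitely many vectors $z_{G_j}$. Gluing each $G_j$ to $G$ therefore yields the sum of $z_G$ over that part. Since $z_G$ is constant on the part, this gives $z_G(x)$.
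\end{proof}

\begin{lemma}\label{lem:restrict}
Let $R$ be an available matrix on $X\times Y$, where $Y=X$ is allowed. Let $C\subseteq X$ be either the support of an available vector, or a class of an equivalence relation whose $0$-$1$ matrix is available and even.

Let $\cS_C$ have as domains $C$ and a disjoint copy of $Y$. Let it contain $R[C,Y]$, and the restrictions to $C$ of all available vectors on $X$ and matrices on $X\times X$. Then $\cS_C\le\cS$.
\end{lemma}
\begin{proof}
If $C$ is the support of $u$, attach $|u|^{[0]}$ to every $C$-vertex.

In the other case, take a connected instance with at least one $C$-vertex, and give its $C$-vertices the domain $X$. Add an equivalence edge parallel to each edge between two $X$-vertices. For each pair of consecutive edges $yx$, $yx'$ at a $Y$-vertex $y$, add an equivalence edge from $x$ to $x'$, drawn alongside these two edges. The graph remains plane. No two $Y$-vertices are adjacent, so the new edges connect all the $X$-vertices. Now use Lemma~\ref{lem:pin} to confine one $X$-vertex to $C$.
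\end{proof}

Let $R$ be an available odd matrix on $X\times Y$, symmetric if $X=Y$, whose columns have a common nonzero length. Call $y,y'\in Y$ \emph{twins} if their columns agree up to sign. Choose a representative of each twin class, and let $\varepsilon(y)$ be the sign relating column $y$ to its representative. An odd function is \emph{compatible} if replacing an argument $y\in Y$ by its representative multiplies it by $\varepsilon(y)$. An even function is compatible if this replacement does not change it.

\begin{lemma}\label{lem:twins}
The compatible available functions, restricted to the representatives, form a system that is $\le\cS$. It contains the restriction of $R$. For each available vector $u$ on $Y$, it contains the vector of class sums of $u$ if $u$ is even, and of $\varepsilon\circ u$ if $u$ is odd. If the rows of $R$ also have a common length, both domains can be treated at once.
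\end{lemma}
\begin{proof}
By Cauchy--Schwarz, the odd matrix $E=\Top(R^\tp R)$ equals $\varepsilon(y)\varepsilon(y')$ on twins and $0$ elsewhere. The class sums are given by the compatible vectors $|E|u$ and $Eu$. In particular the class size $|E|\mathbf1$ is available, and so is its reciprocal.

Attach this reciprocal to every $Y$-vertex of an instance. By the parity rule, replacing the value of a vertex by a twin does not change the weight. So we obtain the value of the instance on the representatives. The same can be done on $X$ simultaneously.
\end{proof}

\section{The Lie Algebra of Available Matrices}

In this section and the next, $\cS$ is tame. For a domain $X$, let $\cG_X$ be the group of invertible, odd, available matrices on $X\times X$. Its closure in $\mathrm{GL}(X)$ is a Lie group, by the closed subgroup theorem. Let $\fg_X$ be its Lie algebra and $\Gamma_X$ its identity component. Both are closed under transposition.

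\begin{definition}
A \emph{frame} on $X$ is a partition of $X$ into \emph{cubes} $C\cong\{0,1\}^{d_C}$, together with matrices $D_{C,1},\dots,D_{C,d_C}$ on each cube. We require that, after some changes of sign, $D_{C,i}$ acts as $S_1$ or $S_{-1}$ on bit $i$ and as the identity on the other bits. The \emph{span} of the frame consists of the matrices
\[
\bigoplus_C\Bigl(c_CI+\sum_i\alpha_{C,i}D_{C,i}\Bigr).
\]
A \emph{product matrix} on $C$ is a matrix of the form $c\prod_i(a_iI+b_iD_{C,i})$.
\end{definition}

Product matrices are closed under multiplication and inversion. The absolute value of a product matrix is a multiple of a tensor product of matrices $\bigl(\begin{smallmatrix}|a_i|&|b_i|\\|b_i|&|a_i|\end{smallmatrix}\bigr)$. So its diagonal is constant, and its columns have equal lengths and equal sums.

\begin{lemma}\label{lem:frame}
The Lie algebra $\fg_X$ lies in the span of a frame, such that no coefficient $\alpha_{C,i}$ vanishes on all of $\fg_X$.
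\end{lemma}
\begin{proof}
Let $N\in\cG_X$ be close to $I$. Its diagonal has no zeros, so the components in Lemma~\ref{lem:abs} have the form $C\times C$. Since $|N|$ is invertible, part (a) of that lemma applies. Each row has its maximum on the diagonal, so rows and columns are labelled by bits in the same way. Hence $X$ is partitioned into cubes, and
\begin{equation}\label{eq:near}
|N|=\bigoplus_C c_C\bigotimes_iK(\rho_{C,i}),\qquad 0\le\rho_{C,i}<1 .
\end{equation}
There are finitely many labelled partitions. So \eqref{eq:near} also holds near $I$ in the closure of $\cG_X$.

Let $D\in\fg_X$. One labelled partition serves for $N=e^{tD}$ along a sequence $t\to0^+$. Compare the terms of order $t$ in \eqref{eq:near}. We find that $D$ has constant diagonal on each cube, and that its off-diagonal entries lie on edges of the cubes. All edges of $C$ in direction $i$ carry the same absolute value $\alpha_i$. Split the cubes along the directions with $\alpha_i=0$. Then $D[C,C]=cI+\sum_i\alpha_iD_i$, where $\alpha_i>0$ and $D_i$ is a signed permutation matrix that flips bit $i$.

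Now let $x,y\in C$ differ exactly in bits $i$ and $j$. Then
\[
(e^{tD})_{xy}=\tfrac12t^2\alpha_i\alpha_j(D_iD_j+D_jD_i)_{xy}+O(t^3).
\]
By \eqref{eq:near}, its absolute value is $t^2\alpha_i\alpha_j+O(t^3)$. So $D_iD_j=D_jD_i$. The diagonal sign matrix $D_i^2$ commutes with every $D_j$, and hence equals $\eta_iI$ for a sign $\eta_i$. In the basis $D_1^{x_1}\cdots D_{d_C}^{x_{d_C}}e_0=\pm e_x$, the matrix $D_i$ acts as $S_{\eta_i}$ on bit $i$.

Thus each element of $\fg_X$ lies in the span of one of finitely many frames. A real vector space covered by finitely many subspaces lies in one of them. Finally, split the cubes along any direction whose coefficient vanishes on $\fg_X$.
\end{proof}

The edges of the cubes are the off-diagonal support of a generic element of $\fg_X$. So they are uniquely determined, and so are the matrices $D_{C,i}$, up to order and sign. We speak of \emph{the} frame of $X$. Since $\fg_X$ is abelian, $\Gamma_X=\exp\fg_X$, and its elements are direct sums of product matrices. We will use the following facts.

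\begin{enumerate}
\item[(F1)] Every available odd matrix close enough to $I$ lies in $\Gamma_X$. The available elements are dense in $\Gamma_X$. So finitely many nonzero analytic functions on $\Gamma_X$ are simultaneously nonzero at available elements arbitrarily close to $I$.
\item[(F2)] If $P$ is available, odd and positive definite, then $\log P\in\fg_X$, because $P^t\in\cG_X$ for all rational $t$.
\item[(F3)] If $R$ is an invertible, odd, available matrix on $X\times Y$, then $\Gamma_Y=R^{-1}\Gamma_XR$ and $\fg_Y=R^{-1}\fg_XR$.
\item[(F4)] By (F1), there is an available even matrix $F=|\gamma|=\bigoplus_Cc_C\bigotimes_iK(r_{C,i})$, with $\gamma\in\Gamma_X$ and all $r_{C,i}$ positive and as small as we wish. The matrix $F^{[0]}$ is the relation of lying in the same cube. So Lemma~\ref{lem:restrict} applies to every cube.
\item[(F5)] In the restricted system, a cube $C$ keeps its frame. Indeed, the new Lie algebra contains $D[C,C]$ for all $D\in\fg_X$. So the new frame has a single cube on the same $2^{d_C}$ points. Its edges include the old edges, and are equal in number.
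\end{enumerate}

\begin{lemma}\label{lem:indep}
If the rows of an available odd matrix $R$ are nonzero and pairwise non-proportional, then they are linearly independent.
\end{lemma}
\begin{proof}
Let $P$ be the Gram matrix $RR^\tp$, scaled on both sides to have unit diagonal. It is available and odd, and its off-diagonal entries have absolute value less than $1$. For a large integer $t$, (F1) gives $P^{[t]}\in\Gamma_X$. So $P^{[t]}$ is a direct sum of matrices $\prod_i(I+b_iD_{C,i})$.

Each entry of such a product is, up to sign, a product of distinct $b_i$. Hence $P$ has the same form, with $b_i$ replaced by $\sgn(b_i)|b_i|^{1/t}\in(-1,1)$. Since $P$ is symmetric, $b_i=0$ whenever $D_{C,i}$ is antisymmetric. Therefore $P$ is positive definite.
\end{proof}

\section{Tensor Decomposition}

Call a matrix $R$ on $X\times Y$ \emph{reduced} if it is available and odd, has no zero entry, and has no two proportional rows or columns. By Lemma~\ref{lem:indep}, it is square and invertible.

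Let $R$ be reduced, and let $C\subseteq X$ be a cube or the support of a nonzero available vector. Pass to $\cS_C$, scale the columns of $R[C,Y]$ to length one, and keep one column from each twin class. By Lemmas~\ref{lem:restrict} and~\ref{lem:twins}, the result is a tame system $\cS/C$ with a reduced matrix $R_C$. It retains the restricted vectors and matrices on $C$, so (F5) holds for it too.

We begin with the case of a single cube.

\begin{lemma}\label{lem:onecube}
Let $R$ be reduced, and suppose the frame of $X$ has one cube. Then $R=BP$, where $B$ is a product matrix and $P$ is a signed permutation matrix.
\end{lemma}
\begin{proof}
\emph{Step 1. Every positive available even vector on $Y$ is constant.}

Let $F$ be as in (F4). It is entrywise positive and positive definite. The bridge gadget, also used in~\cite{CM24,LM}, gives the even matrix
\[
Q_{yy'}=\sum_{x,x'}F_{xx'}R_{xy}R_{xy'}R_{x'y}R_{x'y'} .
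\]
Write $R_y$ for column $y$. The entry $Q_{yy'}$ is the quadratic form of $F$ at $R_y\circ R_{y'}$, so it is positive. Also, $Q$ is the Gram matrix of the non-proportional vectors $R_y\otimes R_y$, under the positive weights $F_{xx'}$. So no two rows of $Q$ are proportional.

If $u$ is a positive available even vector, Lemma~\ref{lem:abs}(a) shows that both $Q$ and $\diag(u)Q$ have constant row sums. Hence $u$ is constant.

\emph{Step 2. The frame of $Y$ has one cube.}

Choose $D=cI+\sum\alpha_iD_i\in\fg_X$ with all $\alpha_i\ne0$. Its eigenvalues are $c+\sum\pm\alpha_i\sqrt{\eta_i}$, where $D_i^2=\eta_iI$. Exactly one choice of signs maximizes the sum of the real and imaginary parts. Call the resulting simple eigenvalue $\lambda$.

Let $D'=R^{-1}DR\in\fg_Y$. By Step 1 and density, $e^{tD'}$ has constant diagonal for small $t$. So $\tr(e^{tD'[C',C']})/|C'|$ is the same function of $t$ for all cubes $C'$ of $Y$. Thus every eigenvalue of $D'$ occurs on every cube. Since $\lambda$ is simple, there is only one cube.

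\emph{Step 3. For some available $\gamma\in\Gamma_X$, the matrix $|\gamma R|$ has no zero entry and no two proportional rows.}

A left or right $\lambda$-eigenvector of $D$ or $D'$ is a common eigenvector of the frame matrices, because $\lambda$ is simple. These signed permutations act transitively, so the eigenvector has no zero entry. Let $\Pi$ be the spectral projection of $D$ for $\lambda$. It follows that $\Pi R$ has rank one and no zero entry.

Given $x\ne x'$, choose $y,y'$ with $R_{xy}R_{x'y'}\ne R_{xy'}R_{x'y}$. For $N=\gamma R$, consider the two analytic functions
\[
N_{xy}N_{x'y'}-N_{xy'}N_{x'y}\qquad\text{and}\qquad N_{xy}N_{x'y'}+N_{xy'}N_{x'y}
\]
of $\gamma\in\Gamma_X$. The first is nonzero at $\gamma=I$. At $\gamma=e^{tD}$, the second is an exponential sum in $t$. Only $\lambda+\lambda$ gives the exponent $2\lambda$, so the coefficient of $e^{2\lambda t}$ is $2(\Pi R)_{xy}(\Pi R)_{x'y'}\ne0$. When both functions are nonzero, rows $x$ and $x'$ of $|N|$ are not proportional. Now apply (F1).

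\emph{Step 4. Conclusion.}

Let $N=\gamma R$ be as in Step 3. By Lemma~\ref{lem:abs}(a), after scaling, $|N|$ is $\bigotimes K(\rho_i)$ up to permutations, with $\rho_i<1$. So $P=\Top(N)$ is a signed permutation matrix, and $(NP^{-1})^{[t]}\to I$ as $t\to\infty$. For large $t$ this matrix lies in $\Gamma_X$, and so equals $\prod(I+b_iD_i)$. As in Lemma~\ref{lem:indep}, $NP^{-1}$ is then a product matrix. So is $RP^{-1}=\gamma^{-1}NP^{-1}$.
\end{proof}

Next we show that the different cubes fit together.

\begin{theorem}\label{thm:tensor}
Let $R$ be reduced. After permuting and changing signs of its rows and columns, both index sets are $\{0,1\}^d\times[m]$, and
\[
R=B\otimes H,\qquad B=c\prod_{i=1}^d(a_iI+b_iD_i).
\]
Here $H$ is a Hadamard matrix of order $m$, and $D_i$ acts as $S_{\eta_i}$ on bit $i$. The cubes of $X$ and of $Y$ are the sets $\{0,1\}^d\times\{j\}$. Every element of $\fg_X$ or $\fg_Y$ has the form $(c'I+\sum\alpha_iD_i)\otimes I$.
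\end{theorem}
\begin{proof}
Let $C$ be a cube of $X$. Lemma~\ref{lem:onecube}, applied in $\cS/C$, gives a product matrix $B_C$, a surjection $p_C:Y\to C$ and nonzero reals $\beta_C(y)$ such that
\begin{equation}\label{eq:local}
R_{xy}=\beta_C(y)\,B_C(x,p_C(y))\qquad(x\in C,\ y\in Y).
\end{equation}

We claim that $|\beta_C|$ is constant. For rational $t$ near $1$, (F1) gives $R^{[t]}R^{-1}\in\Gamma_X$. So $R^{[t]}$ satisfies \eqref{eq:local} with the same $\beta_C$ and another product matrix. The columns of a product matrix have equal lengths. Hence
\[
\beta_C(y)^{-2}\sum_{x\in C}|R_{xy}|^{2t}
\]
does not depend on $y$. By analyticity this holds for all real $t$, and $t=0$ proves the claim. The same statements hold for $R^\tp$ and the cubes of $Y$.

Replacing $R$ by $\gamma R$, with $\gamma\in\Gamma_X$, multiplies $B_C$ by $\gamma[C,C]$. By (F3), it has the analogous effect on the other side. Consider a factor $aI+bD$ of one of these product matrices. If $D$ is symmetric, then $|a|\ne|b|$ by invertibility. If $D$ is antisymmetric, then $\gamma$ rotates $(a,b)$ through an angle that is not identically zero. So by (F1), we may replace $R$ by a reduced matrix $\gamma R$ in which every factor, on both sides, has $|a|\ne|b|$. We undo this replacement at the end.

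By \eqref{eq:local} and its transpose, $|R|$ has constant column sums and constant row sums. Lemma~\ref{lem:abs} then gives surjections $p:X\to\{0,1\}^d$ and $p':Y\to\{0,1\}^d$ with
\[
|R_{xy}|=c\prod_{i:\ p_i(x)\ne p'_i(y)}\rho_i,\qquad 0<\rho_i<1 .
\]
Row $x$ of $|R|$ attains its maximum exactly on the fibre of $p'$ over $p(x)$. By \eqref{eq:local}, the rows in $C$ attain their maxima on the fibres of $p_C$, one fibre for each row. So $p_C$ and $p'$ have the same fibres, and $p$ maps $C$ bijectively onto $\{0,1\}^d$. The same holds for $p'$ and each cube $C'$ of $Y$. Index all cubes by $p$ or $p'$.

Fix cubes $C_0\subseteq X$ and $C_0'\subseteq Y$, and let $B=R[C_0,C_0']$. By \eqref{eq:local}, $R[C,C']$ differs from $R[C,C_0']$ only in the signs of its columns. Likewise it differs from $R[C_0,C']$ only in the signs of its rows. Change signs so that $R[C_0,C']=R[C,C_0']=B$ for all $C$ and $C'$. Then
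\[
R[C,C']=B\Delta=\Delta'B
\]
for diagonal sign matrices $\Delta,\Delta'$. Since $B$ has no zero entry, $\Delta=\Delta'=\pm I$. Thus $R=B\otimes H$ for a $\pm1$ matrix $H$. Apply one signed permutation inside all cubes of $X$, and another inside all cubes of $Y$. By \eqref{eq:local}, we can thereby make $B$ a product matrix for the frame $D_1,\dots,D_d$ of $C_0$, in its standard form.

Let $D\in\fg_X$ and $D'=R^{-1}DR\in\fg_Y$. The $(C,C')$ block of $DR=RD'$ reads $D[C,C]\,B=B\,D'[C',C']$. So $D[C,C]$ does not depend on $C$. It commutes with $B$, so $D'[C',C']$ is the same matrix. This proves the statement about the Lie algebras.

By (F2), $RR^\tp=BB^\tp\otimes HH^\tp$ lies in $\Gamma_X$. So $HH^\tp$ is a scalar matrix, and $H$ is Hadamard. Finally, multiplying by $\gamma^{-1}$ changes only the product matrix $B$.
\end{proof}

\begin{lemma}\label{lem:vectors}
In the setting of Theorem~\ref{thm:tensor}, the following hold on both domains.
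\begin{enumerate}
\item[(a)] Every available vector has constant absolute value on its support.
\item[(b)] If $w\ne0$ is an available odd vector, then all $\eta_i=1$, and $w$ is a multiple of $\chi\otimes u$ for a character $\chi$ and some $u\in\{0,\pm1\}^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $X$.

(a) If $w$ has no zero entry, then $\log\diag|w|\in\fg_X$ by (F2). The only diagonal matrices in $\fg_X$ are scalar, so $|w|$ is constant. In general, apply this in $\cS/C$, where $C$ is the support of $w$.

(b) Scale $w$ to have entries in $\{0,\pm1\}$. Let $F=c_0\prod_i(I+r_i|D_i|)\otimes I$ be as in (F4). By (a), $F|w|$ is constant on each cube. On each cube $F$ is invertible and has constant row sums. So $|w|$ is constant on each cube.

The matrix $F_w=\diag(w)F\diag(w)$ is available and odd. On a cube $C$ in the support of $w$, it is positive definite, and its logarithm is
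\[
c_1I+\sum_i\operatorname{artanh}(r_i)\,\diag(w)|D_i|\diag(w).
\]
By (F2) and (F5), applied in $\cS_C$, we get $\diag(w)|D_i|\diag(w)=\pm D_i$ on $C$. So $D_i$ is symmetric, which means $\eta_i=1$, and $w$ equals $\pm\chi_C$ on $C$ for a character $\chi_C$.

It remains to show that $\chi_C$ does not depend on $C$. On the rows in $C$, the matrix $F_wR$ is $c_0R$ with each pair $(a_i,b_i)$ replaced by
\[
(a_i+sb_i,\ b_i+sa_i),\qquad s=\chi_C(e_i)\,r_i .
\]
Here $a_i,b_i\ne0$, and $|a_i|\ne|b_i|$ because $B$ is invertible. For small $r_i$, the nonzero rows of $|F_wR|$ thus form a positive matrix with constant column sums. Each of them has its maximum on the same columns as the corresponding row of $|R|$.

By Lemma~\ref{lem:abs}(b), nonzero rows with the same bit string are proportional. So $|(b_i+sa_i)/(a_i+sb_i)|$ does not depend on $C$. This expression is strictly monotone in $s$ near $0$. Hence $\chi_C(e_i)$ does not depend on $C$.
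\end{proof}

\begin{corollary}\label{cor:normal}
Let $R$ be reduced. After permuting and changing signs of its rows and columns,
\[
R=c\,K_{\eta_1}(\rho_1)\otimes\cdots\otimes K_{\eta_d}(\rho_d)\otimes H,
\]
where $c>0$, $0<\rho_i<1$ and $H$ is Hadamard. Lemma~\ref{lem:vectors} holds in these coordinates.

If $X=Y$ and $R$ is symmetric, the same permutation and signs can be used for rows and columns, and $H$ is symmetric. In this case we require only $\rho_i>0$ and $\rho_i\ne1$.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:tensor}, a factor with $|a_i|=|b_i|$ has $\eta_i=-1$ and is a multiple of a Hadamard matrix. Absorb such factors into $H$, and let $d$ be the number of remaining factors. Each of these becomes a multiple of $K_{\eta_i}(\rho_i)$ with $\rho_i<1$, after changing signs and possibly swapping its columns. These operations preserve the form $\chi\otimes u$.

Now let $R$ be symmetric, and call the sets $\{0,1\}^d\times\{j\}$ \emph{layers}. The layers of rows are the components of the graph formed by those cube edges whose ends have different rows in $|R|$. The layers of columns have the same description, so the two partitions coincide.

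All rows of $|R|$ have the same maximum. So the symmetric case of Theorem~\ref{thm:nonneg} gives
\[
\log|R_{xy}|=c'+\sum_i\lambda_i(-1)^{p_i(x)}(-1)^{p_i(y)},\qquad\lambda_i\ne0,
\]
where the bits $p_i$ are independent and uniform on $X$. A linear form in independent signs takes only the values $\pm1$ just when it has a single term. So the only $\pm1$-valued functions in the row or column space of $\log|R|-c'$ are $\pm(-1)^{p_i}$. It follows that the row and column bits found above are the $p_i$, up to order and complementation, and that they are paired as in this formula.

Index every layer by $p$. Then $R=c\,\Delta(B\otimes H)\Delta'$, where $B=\bigotimes K_{\eta_i}(\rho_i)$ is symmetric and $\Delta,\Delta'$ are diagonal sign matrices. On each layer, the symmetry of $R$ says that $\Delta\Delta'$ commutes with $B$. As $B$ has no zero entry, $\Delta\Delta'$ is constant on each layer. Absorb it into $H$. Then $\Delta'=\Delta$ and $H$ is symmetric. The row coordinates have changed only by a character and by a relabelling of bits common to all layers, so the form $\chi\otimes u$ is again preserved.
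\end{proof}

\section{Reduction to Hadamard Cores}

We now return to an arbitrary real symmetric matrix $M$.

\begin{definition}\label{def:decomp}
A \emph{decomposition} of a block $N$ on $X\times Y$ consists of a matrix
\[
R=K_{\eta_1}(\rho_1)\otimes\cdots\otimes K_{\eta_d}(\rho_d)\otimes H
\]
indexed by $\Omega=\{0,1\}^d\times[m]$, maps $\xi:X\to\Omega$ and $\xi':Y\to\Omega$, and nonzero reals $\alpha(x)$ and $\beta(y)$. Here $\eta_i=\pm1$, $\rho_i>0$, $\rho_i\ne1$, and $H$ is a Hadamard matrix of order $m$. For a symmetric block we require $\xi=\xi'$, $\alpha=\beta$ and $H=H^\tp$. For a bipartite block we require $\rho_i<1$. Put
\[
\mu_k(\omega)=\sum_{\xi(x)=\omega}\alpha(x)^k,\qquad \mu'_k(\omega)=\sum_{\xi'(y)=\omega}\beta(y)^k .
\]
The following must hold.
\begin{enumerate}
\item[(D1)] $N_{xy}=\alpha(x)\beta(y)R_{\xi(x)\xi'(y)}$ for all $x,y$.
\item[(D2)] For each even $k\ge0$, the vectors $\mu_k$ and $\mu_k'$ are constant.
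\end{enumerate}
The decomposition is \emph{full} if, in addition:
\begin{enumerate}
\item[(D3)] There are characters $\chi,\chi'$ and vectors $u,u'\in\{0,\pm1\}^m$ such that, for every odd $k\ge1$, $\mu_k$ is a multiple of $\chi\otimes u$ and $\mu'_k$ is a multiple of $\chi'\otimes u'$. Unless $u=u'=0$, all $\eta_i=1$.
\end{enumerate}
We take $u=0$ if all odd $\mu_k$ vanish, and likewise for $u'$. The \emph{core} is the system $\{H,u,u'\}$, with all three functions odd. It has two domains for a bipartite block. For a symmetric block it has one domain, and $u=u'$.
\end{definition}

\begin{theorem}\label{thm:cores}
Let $M$ be a real symmetric matrix.
\begin{enumerate}
\item[(a)] $\PlGH(M)$ is \#P-hard unless every block has a full decomposition. Given such decompositions, each core reduces to $\PlGH(M)$, and $\PlGH(M)$ is solvable in polynomial time with oracles for the cores.
\item[(b)] The same holds for $\EulGH(M)$, with decompositions in place of full decompositions and the systems $\{H\}$ in place of the cores.
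\end{enumerate}
\end{theorem}
\begin{proof}
For a block $N$, let $\cS$ consist of the odd matrix $N$ and, in case (a), the odd all-ones vectors. Pinning one vertex of a connected input by Lemma~\ref{lem:pin} reduces $\cS$ to the problem for $M$.

\emph{Existence.} Suppose that problem is not \#P-hard, so that $\cS$ is tame. By Theorem~\ref{thm:nonneg} and Lemma~\ref{lem:abs}, $N$ has no zero entry, and $|N_{xy}|$ is $a(x)b(y)$ times an entry of a tensor product of matrices $K(\rho_i)$. The positive vectors $a$ and $b$ are proportional to the row and column lengths of $N$, so they are available and even. Divide $N_{xy}$ by $a(x)b(y)$. The rows now have a common length, and so do the columns. Lemma~\ref{lem:twins} produces a reduced matrix, and Corollary~\ref{cor:normal} gives (D1). Here $\xi$ maps each row to its twin class, and $|\alpha|$ is proportional to $a$.

For even $k$, the vector $\mu_k$ is a class sum of the even vector $a^{[k]}$, up to a constant. It is positive, so Lemma~\ref{lem:vectors}(a) gives (D2). In case (a), $a^{[k]}\circ\mathbf1$ is also available as an odd vector. For odd $k$, its signed class sum is a multiple of $\mu_k$. By Lemma~\ref{lem:vectors}(b), each odd $\mu_k$ lies on one of the finitely many lines spanned by vectors $\chi\otimes u$, and a nonzero one forces all $\eta_i=1$.

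For odd $k$, write $\mu_k=\sum_rr^kv_r$, where $r$ ranges over the distinct values of $|\alpha|$ and the vectors $v_r$ do not depend on $k$. One line contains $\mu_k$ for infinitely many $k$. Comparing growth rates modulo this line shows that it contains every $v_r$. The same argument applies to $\mu'_k$, and (D3) follows.

\emph{The core reduces to $M$.} Suppose a decomposition is given. By (D2), the row and column lengths of $N$ are proportional to $|\alpha|$ and $|\beta|$. Since $R$ is invertible, the twin classes after scaling are the fibres of $\xi$ and $\xi'$. So Lemma~\ref{lem:twins} yields $R$, and in case (a) also $\chi\otimes u$ and $\chi'\otimes u'$.

Let $R_0=\Top(R)$ for a bipartite block, and $R_0=R\circ\Top(|R|\cdot|R|)$ for a symmetric block. The odd matrix $R_0$ vanishes between different bit strings, and equals $H$ on the bit string $0$. In a connected instance, pin one vertex to the bit string $0$. This evaluates the core.

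\emph{$M$ reduces to the cores.} Let $G$ be connected, with at least one edge. Then $Z_M(G)$ is a sum over the blocks. A bipartite block contributes only when $G$ is bipartite, and then gives one term for each way of assigning its sides. In each term, group the assignments by $\xi$ and $\xi'$. The edges then carry $R$, and a vertex of degree $k$ carries $\mu_k$ or $\mu_k'$.

By (D2) and (D3), the term is a product of known constants, one instance of the core, and $d$ sums of the kind in Lemma~\ref{lem:fkt}. If some $\eta_i=-1$ and $G$ is not Eulerian, the term is zero. Otherwise Lemma~\ref{lem:fkt} applies. For Eulerian inputs, only (D2) is needed.
\end{proof}

\section{The Wheel Condition}

We now classify the systems $\{H\}$. The \emph{profile} of a Hadamard matrix $H$ of order $n$ is
\[
T(a,b,c,d)=\frac1n\sum_zH_{az}H_{bz}H_{cz}H_{dz}.
\]
It is symmetric in its arguments. By orthogonality, $T(a,a,c,d)=[c=d]$ and $\sum_dT(a,b,c,d)^2=1$.

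The bipartite case is easy. The reduction below is essentially the one in Gromada's diagram calculus~\cite{Gro}.

\begin{lemma}\label{lem:bip}
For every Hadamard matrix $H$, the system $\{H\}$ with two domains can be evaluated in polynomial time.
\end{lemma}
\begin{proof}
An instance is a plane bipartite Eulerian graph. Two parallel edges contribute $1$ and can be deleted. A simple planar bipartite graph has a vertex of degree at most $3$, and here that degree must be $0$ or $2$. An isolated vertex contributes $n$. Since $HH^\tp=H^\tp H=nI$, a vertex of degree $2$ contributes $n$ and identifies its two neighbours. Each step leaves a smaller instance.
\end{proof}

\begin{definition}
A symmetric Hadamard matrix $H$ with diagonal $h$ satisfies the \emph{wheel condition} if, for all $a,b,c,d$,
\begin{equation}\label{eq:wheel}
T(a,b,c,d)\ne0\ \Longrightarrow\ H_{ab}H_{bc}H_{cd}H_{da}=h_bh_d .
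\end{equation}
\end{definition}

In words, the rim of a wheel with four spokes can be exchanged for two loops. The condition is preserved by tensor products and by simultaneous signed permutations. It holds for $\pm(-1)^{\langle x,y\rangle}$ whenever $\langle\cdot,\cdot\rangle$ is a nondegenerate symmetric bilinear form over $\F_2$. In particular it holds for $H_2=K_{-1}(1)$.

\subsection{Hardness}

\begin{lemma}\label{lem:wheelhard}
If a symmetric Hadamard matrix $H$ violates the wheel condition, then $\EulGH(H)$ is \#P-hard.
\end{lemma}
\begin{proof}
We assume that $\{H\}$ is tame and prove \eqref{eq:wheel} by induction on $n$. Let $U=H/\sqrt n$, and write $H_b$ for column $b$. Define
\[
\Delta_{bd}=\diag(H_b\circ H_d),\qquad L_{bd}=U\Delta_{bd}U,\qquad V_{bd}=h_bh_d\,L_{bd}\Delta_{bd}L_{bd}\Delta_{bd}.
\]
The matrices $\Delta_{bd}$ and $L_{bd}$ are orthogonal involutions, and $L_{bd}(a,c)=T(a,b,c,d)$. So \eqref{eq:wheel} says exactly that $V_{bd}=I$ for all $b,d$.

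The matrix $L_{bd}$ exchanges $e_b$ and $e_d$. The matrix $\Delta_{bd}$ multiplies them by $h_bH_{bd}$ and $h_dH_{bd}$ respectively. Hence $V_{bd}e_b=e_b$. Since $UV_{bd}U=V_{bd}^{-1}$, the matrix $V_{bd}$ also fixes the unit vector $Ue_b$. Put
\[
A_b=\frac1n\sum_dV_{bd},\qquad \Phi_{ba}=\|A_be_a\|^2 .
\]
Then $\Phi_{bb}=1$ and $\Phi_{ba}\le1$. Moreover $A_b^\tp$ fixes $Ue_b$, so
\[
\Phi_{ba}\ge\langle Ue_b,A_be_a\rangle^2=U_{ab}^2=1/n .
\]

The matrix $\Phi$ is available and even. To see this, draw a path $c,z_1,x,z_2,a$, with a vertex $b$ on its left and a vertex $d$ on its right. Join both $b$ and $d$ to $z_1,x,z_2,a$, and put a loop at each of them. Summing over $z_1,x,z_2,d$ gives $n^3A_b(c,a)$, and $a,b,c$ lie on the outer face. Glue this gadget to its mirror image at $a,b,c$, and sum over $c$. The result is a plane gadget for $n^6\Phi$, with terminals $b,a$ and all degrees even.

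Suppose $\Phi$ is the all-ones matrix. Then each $A_be_a$ is a unit vector and an average of the unit vectors $V_{bd}e_a$. So these vectors all equal $V_{bb}e_a=e_a$, and we are done.

Otherwise, $R=\Phi\circ\Phi^\tp\circ H$ is a symmetric reduced matrix, and $|R|$ is not constant. Corollary~\ref{cor:normal} writes it as a multiple of $\bigotimes_iK_{\eta_i}(\rho_i)\otimes H'$, with at least one $2\times2$ factor. Taking signs gives $H=\bigotimes_iK_{\eta_i}(1)\otimes H'$, up to a simultaneous signed permutation. Since $H$ is invertible, each $K_{\eta_i}(1)$ is $H_2$. By Theorem~\ref{thm:cores}(b) applied to $R$, the system $\{H'\}$ is tame. By induction $H'$ satisfies \eqref{eq:wheel}, and hence so does $H$.
\end{proof}

\subsection{Tractability}

\begin{lemma}\label{lem:wheeleasy}
If $H$ satisfies the wheel condition, then $\EulGH(H)$ is solvable in polynomial time.
\end{lemma}
\begin{proof}
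We first attach two parameters to $H$. Rotating the arguments in \eqref{eq:wheel} shows that $h_ah_bh_ch_d=1$ whenever $T(a,b,c,d)\ne0$. In tensor form, this says $\sum_z(h\circ H_z)^{\otimes4}=\sum_zH_z^{\otimes4}$. Pairing with $H_x^{\otimes4}$ gives
\[
\sum_z\langle h\circ H_z,H_x\rangle^4=n^4,\qquad\text{while}\qquad\sum_z\langle h\circ H_z,H_x\rangle^2=n^2 .
\]
So exactly one of these inner products is nonzero, and it is $\pm n$. Thus there are a permutation $\pi$ and signs $\varepsilon_x$ such that
\begin{equation}\label{eq:pi}
H_{\pi(x)y}=\varepsilon_xh_yH_{xy}.
\end{equation}
It follows that $T(x,\pi(x),y,\pi(y))\ne0$ for all $x,y$. So $\theta=h_xh_{\pi(x)}$ is a sign that does not depend on $x$. Also, $\tau=\tr(H)/n=\langle h\circ H_x,H_x\rangle/n$ lies in $\{0,\pm1\}$. If $\tau\ne0$, then $h$ is constant and $\theta=1$.

Consider the following moves on Eulerian graphs, which need not be planar. Loops are ignored in describing the moves and in counting degrees.
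\begin{enumerate}
\item[(M1)] Delete two parallel edges, or delete an isolated vertex.
\item[(M2)] Delete a vertex $z$ of degree $2$, and identify its neighbours $a$ and $c$.
\item[(M3)] If $z$ has degree $4$ and its edges go to $a,b,c,d$, add the cycle $abcda$.
\end{enumerate}
When $a=c$, the move (M2) is a combination of (M1) moves. We use two claims, which are proved below.

\begin{claim}\label{cl:values}
Let $G'$ be obtained from $G$ by a move or its inverse. The loops of $G'$ can be chosen so that $Z_H(G)=n^e\theta^i\tau^jZ_H(G')$, for integers $e$ and $i,j\ge0$. Neither the choice of loops nor the exponents depend on $H$.
\end{claim}

\begin{claim}\label{cl:reduce}
The moves and their inverses transform every planar Eulerian graph into the empty graph.
\end{claim}

By the claims, each planar Eulerian graph $G$ has exponents $e,i,j$ such that $Z_H(G)=n^e\theta^i\tau^j$ for \emph{all} $H$ satisfying the wheel condition. Here $0^0=1$.

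We do not need to find the moves. The matrix $A=\bigl((-1)^{x_1y_2+x_2y_1}\bigr)$ of order $4$ has $\theta=\tau=1$, so $e=\log_4Z_A(G)$. The four matrices $(1)$, $(-1)$, $H_2$ and $H_2\otimes H_2$ have $(\theta,\tau)=(1,1)$, $(1,-1)$, $(-1,0)$ and $(1,0)$ respectively. Let $H_0$ be the one with the same parameters as $H$, and let $n_0$ be its order. Then
\[
Z_H(G)=(n/n_0)^{e}\,Z_{H_0}(G).
\]
Both $Z_A(G)$ and $Z_{H_0}(G)$ are quadratic Gauss sums over $\F_2$, which are computable in polynomial time~\cite{GGJT}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:values}]
Two parallel edges contribute $1$, and so do two loops at one vertex. So we may assume that each vertex has at most one loop, and we may add loops in pairs. An isolated vertex contributes $n$ without a loop and $n\tau$ with one.

In (M2), if $z$ has no loop, summing over it gives $n[a=c]$. This also handles the inverse move. If $z$ has a loop, \eqref{eq:pi} shows that the sum is $n\varepsilon_a[c=\pi(a)]$. Substitute $\pi(a)$ for $c$. Each other non-loop edge $cy$ becomes an edge $ay$, a loop at $y$, and a factor $\varepsilon_a$. The number of such edges is odd, so all the factors $\varepsilon_a$ cancel. A loop at $c$ becomes a loop at $a$ and a factor $\theta$.

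In (M3), if $z$ has no loop, summing over it gives $nT(a,b,c,d)$. By \eqref{eq:wheel}, we may add the cycle together with loops at $b$ and $d$. If $z$ has a loop, the sum is $n\varepsilon_aT(\pi(a),b,c,d)$. Where this is nonzero, \eqref{eq:wheel} and \eqref{eq:pi} give $H_{ab}H_{bc}H_{cd}H_{da}=1$, so we may add the cycle alone. The inverse of (M3) is (M3) followed by (M1).
\end{proof}

The next argument is modelled on the invariance proofs for two-dimensional lattice topological field theories~\cite{FHK}.

\begin{proof}[Proof of Claim~\ref{cl:reduce}]
A \emph{drawing} is a graph drawn in the plane with finitely many transversal crossings. We call its vertices \emph{nodes} and its edges \emph{wires}. Cutting the wires at all crossings leaves a number of connected \emph{pieces}. The \emph{graph of the drawing} has one vertex for each piece. For each crossing, it has a $4$-cycle through the four pieces that meet there, in their cyclic order. Call two graphs, or two drawings, \emph{equivalent} if the graphs are related by moves.

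\emph{Step 1. Every connected plane Eulerian graph is equivalent to the graph of a drawing.}

Colour the faces properly in black and white, so that each edge lies on exactly one black face. Black faces of length $1$ or $2$ can be discarded. Cut every other black face into black triangles by adding doubled chords. In a black triangle $abc$, replace the three edges by two wires $ac$ and $bc$ that cross once. The crossing gives the cycle $a,b,c,c$, which is the triangle together with a loop.

\emph{Step 2. Two drawings of one graph, with the same cyclic orders at the nodes, are equivalent.}

By general position, the drawings are related by the three Reidemeister moves for crossings and by sliding a wire across a node. We check each of these.

A curl gives a cycle $a,x,x,b$, where $x$ is the piece forming the curl. Applying (M2) at $x$ identifies $a$ with $b$ and removes the curl.

Two consecutive crossings of two wires give cycles $a,b,y,x$ and $x,y,c,d$. Delete the doubled edge $xy$. Then (M2) at $x$ and at $y$ identifies $a$ with $d$ and $b$ with $c$. The remaining edges $ab$ and $cd$ are parallel and cancel. This is the second Reidemeister move.

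Suppose a wire crosses $k\ge1$ consecutive wires just outside a node $z$. This gives cycles $f_{i-1},a_i,f_i,z$ for $1\le i\le k$. For $0<i<k$, delete the doubled edge $f_iz$ and apply (M2) at $f_i$. All the $a_i$ merge into a vertex $a$, and the single cycle $f_0,a,f_k,z$ remains. This is a drawing in which the node has been split in two, with the wire passing between the halves. The same holds for $k=0$, by (M2) at the half $a$ that has no other wire. Starting from the other side of the node gives the same split drawing. So a wire can slide across a node.

For the third Reidemeister move, temporarily allow \emph{triangles} in drawings. A triangle is a point where three pieces end, and it contributes a $3$-cycle on them. By adding a doubled chord, a crossing is equivalent to two triangles joined through two nodes of degree $3$. So it suffices to slide a wire across a triangle.

When the wire crosses two legs of the triangle, we have the cycles
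\[
(f,a,e,a'),\qquad(e,b,g,b'),\qquad(a',b',c),
\]
where $e,a',b'$ have no other edges. Make the following three moves, cancelling parallel pairs after each.
\begin{enumerate}
\item Apply (M3) at $e$ with the cycle $a,b,b',a'$.
\item Apply (M3) at $a'$ with the cycle $a,e,c,f$.
\item Apply (M3) at $b'$ with the cycle $e,b,g,c$.
\end{enumerate}
The edges are now
\[
ea',\ eb',\quad a'f,\ a'c,\ a'a,\quad b'g,\ b'c,\ b'b,\quad ab,\ cf,\ cg .
\]
Applying (M2) at $e$ merges $a'$ and $b'$ into a vertex $z$, and the doubled edge $zc$ cancels. What remains is the union of the cycles $(a,b,z)$ and $(f,z,g,c)$. This is the drawing in which the wire crosses the third leg.

\emph{Step 3. Every drawing is equivalent to the empty graph.}

By Step 2, a wire between distinct nodes can be redrawn without crossings. Contracting it then leaves the graph of the drawing unchanged. So we may contract such wires, and conversely split nodes. Contract a spanning forest and draw the components apart. It remains to treat a single node, which is described by the cyclic word of its wire ends.

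A segment that immediately follows one end of a wire $e$ can be moved to just before the other end. To do this, split off a new node holding the segment and that end of $e$, and then contract $e$. If two wires $e,f$ interlace, three such operations give
\[
A\,e\,B\,f\,C\,e\,D\,f\ \to\ A\,e\,f\,CB\,e\,D\,f\ \to\ A\,e\,f\,e\,DCB\,f\ \to\ ADCB\,e\,f\,e\,f .
\]
Draw the block $efef$ in a small sector with one crossing. It contributes only loops, so it can be erased. Repeat until no two wires interlace. The remaining wires can be drawn without crossings, and the graph of that drawing is an isolated vertex.
\end{proof}

\section{Affine and Non-affine Cores}

\begin{definition}
A core is \emph{affine} if, after changing signs and identifying its domains with $\F_2^k$, two conditions hold. First, $H_{xy}=\pm(-1)^{\langle x,y\rangle}$ for a bilinear form and a fixed sign. Second, each of $u,u'$ is either zero, or equal to $(-1)^{Q}$ on an affine subspace and zero elsewhere, with $\deg Q\le2$.
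\end{definition}

The value of an instance of an affine core is a quadratic Gauss sum subject to linear constraints. It is computable in polynomial time on all graphs.

\subsection{Small Cores}

We use a classical congruence. For four distinct rows of a Hadamard matrix of order $m$,
\begin{equation}\label{eq:mod8}
m\,T(a,b,c,d)\equiv m\pmod 8 .
\end{equation}
To see this, note that the squares of the column sums of the four rows add up to $4m$. Each square is $0$, $4$ or $16$, and it is $4$ exactly when the product of the column is $-1$. As $4\mid m$, the number of such columns is a multiple of $4$.

\begin{lemma}\label{lem:four}
A symmetric Hadamard matrix of order $m>4$ with $m\equiv4\pmod 8$ violates the wheel condition.
\end{lemma}
\begin{proof}
By \eqref{eq:mod8}, $T\ne0$ on all distinct $a,b,c,d$. If \eqref{eq:wheel} holds, then $h_ah_bh_ch_d=1$ for all of these, so $h$ is constant. Now \eqref{eq:wheel} shows that $H_{ab}H_{cb}$ is the same for all $b\notin\{a,c\}$. So rows $a$ and $c$ have an inner product of absolute value at least $m-4>0$, a contradiction.
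\end{proof}

\begin{lemma}\label{lem:small}
A tame core of order $m\le8$ is affine.
\end{lemma}
\begin{proof}
By \eqref{eq:mod8}, the profile takes values in $\{0,\pm1\}$. So the entrywise product of any three rows is plus or minus a row. Change signs so that the first row and column are all ones. For a symmetric core, do this simultaneously, after factoring out the sign $H_{11}$. The rows now form a group $\F_2^k$ with $k\le3$, and the columns are its characters. For a symmetric core, symmetry makes $H$ bilinear in this same group structure.

Suppose $u\ne0$, and let $s$ be the size of its support. The Fourier transform $\hat u=H^\tp u$ is available. By Lemma~\ref{lem:vectors}(a), $|\hat u|$ equals some integer $\lambda$ on a support of some size $t\le2^k$. Parseval's identity gives $t\lambda^2=2^ks$. We consider each $s$.
\begin{itemize}
\item If $s$ is odd, all values of $\hat u$ are odd. So $t=2^k$ and $s=\lambda^2$, which forces $s=1$.
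\item If $s\le2$, or the support is an affine plane, then $u$ has the required form.
\item If $s=4$ and the support is not a plane, its points are affinely independent. Then $|\hat u|$ takes both values $4$ and $2$, which is impossible.
\item If $s=6$, then $t\lambda^2=48$ forces $\lambda=4$ and $t=3$. Then each entry of $8u=H\hat u$ is a sum of three terms $\pm4$, which is impossible.
\item If $s=8$, write $u=(-1)^Q$. If $\deg Q=3$, all values of $\hat u$ are $2$ modulo $4$. Then $t=8$ and $\lambda^2=8$, which is impossible.
\end{itemize}
The same argument applies to $u'$.
\end{proof}

\subsection{Two Tractable Non-affine Cores}

Let $H_{12}$ be a symmetric Hadamard matrix of order $12$, such as Paley's. Define the $48\times48$ matrix
\[
M_{48}=\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes H_{12}.
\]
Define also a $256\times256$ matrix $W$, indexed by pairs $(x,y)\in\F_2^4\times\F_2^4$, by
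\[
W_{(x,y),(x',y')}=(-1)^{(x+x')\cdot(y+y')+[x\ne x']}.
\]
Summing first over the $y$-coordinate shows that $W$ is Hadamard. Its entries $-1$ mark the edges of Ivanov's strongly regular graph; see~\cite{BIK,PP}. The link between such highly regular graphs and planar invariants goes back to Jaeger~\cite{Jae}. Our evaluation of $Z_W$ uses Shank's description of bicycles by left-right paths~\cite{Sha}.

\begin{theorem}\label{thm:examples}
For $M=M_{48}$ and for $M=W$, computing $Z_M$ is \#P-hard on general graphs and in polynomial time on planar graphs. Neither matrix has a decomposition with an affine core.
\end{theorem}
\begin{proof}
\emph{Non-affine cores.} In both matrices all nonzero entries have absolute value $1$, and all rows have equal length. So any decomposition has $d=0$, and its Hadamard matrix is $H_{12}$ or $W$, up to signed permutations. The profile of an affine core takes values in $\{0,\pm1\}$. This fails for $H_{12}$, by \eqref{eq:mod8} and $\sum_dT^2=1$. It fails for $W$, where the four rows $(x,0)$ with $x\in\operatorname{span}(e_1,e_2)$ have profile $1/2$.

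\emph{Hardness.} Let $H$ be either of these two Hadamard matrices, and let $n$ be its order. Replace each edge $ab$ of a graph by two new vertices $c,d$, and four more new vertices, each adjacent to $a,b,c,d$. The resulting graph is bipartite and Eulerian. The gadget computes
\[
N_{ab}=n^4\sum_{c,d}T(a,b,c,d)^4 .
\]
We have $0<N_{ab}\le n^5$, with equality exactly when $T(a,b,\cdot,\cdot)$ takes values in $\{0,\pm1\}$. Equality holds for $a=b$, but not for all $a,b$. So $N$ is a positive symmetric matrix of rank at least $2$, and $Z_N$ is \#P-hard by~\cite{BG}. Thus $Z_H$ is \#P-hard on bipartite Eulerian graphs. On a connected such graph, $Z_{M_{48}}=2^{|V|+1}Z_{H_{12}}$.

\emph{Planar algorithms.} The function $Z_{M_{48}}$ vanishes unless $G$ is bipartite and Eulerian, so Lemma~\ref{lem:bip} computes it.

For $W$, let $L$ be the Laplacian of $G$ over $\F_2$. Summing over the $y$-coordinates gives
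\[
Z_W(G)=16^{|V|}\sum_{x:V\to\F_2^4,\ Lx=0}(-1)^{|\{uv\in E:\ x_u\ne x_v\}|}.
\]
We show that every sign is $+1$. If $Lx=0$, the edge labels $x_u+x_v$ sum to zero at each vertex. By planarity there are face labels $x^*_f$ with $x_u+x_v=x^*_f+x^*_{f'}$ whenever the edge $uv$ separates the faces $f$ and $f'$.

Label each corner $(v,f)$ by $x_v+x^*_f$. Across each edge, join the corner $(u,f)$ to $(v,f')$, and join $(u,f')$ to $(v,f)$. This forms closed curves, with one crossing on each edge. The label is constant along each curve. An edge has $x_u\ne x_v$ exactly when the two curves that cross there have different labels. Two distinct closed curves in the plane cross an even number of times, so the number of such edges is even. Hence $Z_W(G)=16^{|V|+\dim\ker L}$.
\end{proof}

\section{Dichotomy for Real Matrices}

We can now assemble the two dichotomies. The first has no hypothesis on the matrix.

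\begin{theorem}\label{thm:euler}
Let $M$ be any real symmetric matrix. Suppose every bipartite block of $M$ has a decomposition, and every symmetric block has a decomposition whose Hadamard matrix satisfies the wheel condition. Then $\EulGH(M)$ is solvable in polynomial time. Otherwise it is \#P-hard.
\end{theorem}
\begin{proof}
Tractability follows from Theorem~\ref{thm:cores}(b) and Lemmas~\ref{lem:bip} and~\ref{lem:wheeleasy}. If $\EulGH(M)$ is not \#P-hard, Theorem~\ref{thm:cores}(b) gives decompositions whose systems $\{H\}$ are tame. Lemma~\ref{lem:wheelhard} then gives the wheel condition for the symmetric blocks.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a real symmetric matrix, each of whose blocks $N$ satisfies at least one of the following.
\begin{enumerate}
\item[(i)] $N$ is a symmetric block whose rank is less than $16$ or not divisible by $8$.
\item[(ii)] $N$ is a bipartite block whose rank is less than $12$ or not divisible by $4$.
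\item[(iii)] $N$ is a symmetric block and is positive semidefinite.
\item[(iv)] No two rows of $N$ that are free of zeros are orthogonal.
\end{enumerate}
If every block has a full decomposition with an affine core, then $\PlGH(M)$ is solvable in polynomial time. Otherwise it is \#P-hard.
\end{theorem}
\begin{proof}
Tractability follows from Theorem~\ref{thm:cores}(a). Suppose $\PlGH(M)$ is not \#P-hard. By the same theorem, each block $N$ has a full decomposition with a tame core, of some order $m$. The rank of $N$ is $2^dm$. By Lemma~\ref{lem:small}, it suffices to show that $m\le8$.

In case (i), $H$ satisfies the wheel condition by Lemma~\ref{lem:wheelhard}. By Lemma~\ref{lem:four}, $m>8$ would make $m$ a multiple of $8$ that is at least $16$. This contradicts the hypothesis on the rank.

In case (ii), $m>8$ would make $m$ a multiple of $4$ that is at least $12$, which is again a contradiction.

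In case (iii), $H$ is congruent to a principal submatrix of $N$, so it is positive semidefinite. Since $H^2=mI$, we get $H=\sqrt m\,I$, and so $m=1$.

In case (iv), note that $N$ has no zero entry. If $m\ge2$, then by (D2) the rows over $(0,1)$ and $(0,2)\in\Omega$ are orthogonal. So $m=1$.
\end{proof}

Every block of a matrix with $q\le15$ satisfies (i) or (ii). We therefore obtain the following extension of the theorem of~\cite{CM24}.

\begin{corollary}
Let $M$ be any real symmetric $q\times q$ matrix with $q\le15$. Then $\PlGH(M)$ is \#P-hard unless every block has a full decomposition with an affine core. In that case it is solved in polynomial time by FKT and quadratic Gauss sums.
\end{corollary}

\begin{remark}
Every nonnegative matrix satisfies (iv). Case (i) shows that a connected non-bipartite real matrix of any size is \#P-hard on planar graphs unless its rank is $1$, $2$, $4$ or a multiple of $8$. By Theorem~\ref{thm:examples}, the tractable list of Theorem~\ref{thm:main} does not extend to all matrices, even those of full rank.
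\end{remark}

\begin{remark}
By Theorem~\ref{thm:cores}, a dichotomy for all real matrices on all planar graphs now depends only on the cores. Those with $u=u'=0$ are classified by Lemmas~\ref{lem:bip}, \ref{lem:wheelhard} and~\ref{lem:wheeleasy}. Two families of non-affine cores remain open:
\begin{enumerate}
\item bipartite cores of order at least $12$ with $(u,u')\ne(0,0)$;
\item symmetric cores with $u\ne0$ that satisfy the wheel condition, and whose order is a multiple of $8$ and at least $16$.
\end{enumerate}
The matrix $W$ shows that the second family contains tractable members.
\end{remark}

\end{document}
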